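\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{known}{Theorem}
\newtheorem{thmx}{Theorem}
\newtheorem{propx}[thmx]{Proposition}
\newtheorem{corox}[thmx]{Corollary}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\MCG}{MCG}
\newcommand{\I}{\mathrm{I}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\R}{\mathbb{R}}
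\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cj}{\overline{\phantom{s}}}

\title[A short construction of thin Hitchin representations]{A short construction of thin Hitchin representations in non-uniform lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Audibert's theorem that several families of non-uniform lattices of $\SL(n,\R)$, $\SO(k+1,k)$, $\Sp(2m,\R)$ and split $\mathrm{G}_2$ contain infinitely many mapping class group orbits of thin Hitchin representations. One bending argument handles all the families. We need no cocycle computation, no classification of Zariski closures and no strong approximation. We also show that the original argument breaks down for one subfamily of unitary lattices, in dimension $n\equiv2\ [4]$. This subfamily is the only part of the original statement that we do not prove.
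\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\Lambda$ be a \emph{lattice} in a simple real algebraic group $G$, that is, a discrete subgroup of finite covolume. It is \emph{non-uniform} when $G/\Lambda$ is not compact. A subgroup of $\Lambda$ is \emph{thin} when it is Zariski-dense in $G$ although its index in $\Lambda$ is infinite. Audibert \cite{Aud1} found thin surface groups in many non-uniform lattices of split groups. Our aim is to simplify the proof of this result.

Throughout, $G$ is one of the following subgroups of $\SL(n,\R)$: the whole group ($n\geq3$), $\SO(k+1,k)$ ($n=2k+1\geq5$), $\Sp(2m,\R)$ ($n=2m\geq4$), or the split group $\bG_2(\R)$ ($n=7$). Let $\tau_n$ be the representation of $\SL_2$ on homogeneous polynomials of degree $n-1$ in $X$ and $Y$, where $(X,Y)$ is the standard basis of the plane. A homomorphism $\tau:\SL(2,\R)\to G$ is \emph{principal} if it is conjugate to $\tau_n$ under $\GL(n,\R)$.

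Let $S_g$ be the closed orientable surface of genus $g\geq2$ and $\MCG(S_g)$ its mapping class group. A representation $\pi_1(S_g)\to G$ is \emph{Fuchsian} if it is a discrete faithful representation into $\SL(2,\R)$ followed by a principal homomorphism. It is \emph{Hitchin} if it can be continuously deformed to a Fuchsian one, and \emph{thin} if its image is.

\begin{known}[Labourie \cite{Lab}, Fock and Goncharov \cite{FG}]
The projection to $\PSL(n,\R)$ of a Hitchin representation is injective and has discrete image.
\end{known}

We now describe the lattices. Let $d\in\mathbb{N}$ be a non-square and $\sigma$ the non-trivial automorphism of $L=\Q(\sqrt d)\subset\R$. Let $\cO$ be an order of a quaternion division algebra $A$ over $\Q$, with conjugation $\cj$. We assume that $A$ is \emph{indefinite}, meaning that $A\otimes\R\simeq\M_2(\R)$. For a subring $R$ of $L$, $A$ or $A\otimes L$ with involution $\partial$, the group $\SU(\I_m,\partial;R)$ consists of the $M\in\M_m(R)$ of reduced norm $1$ with $\partial(M)^\top M=\I_m$. Let $\I_{p,q}$ be the diagonal quadratic form with $p$ entries $1$ and $q$ entries $-1$. Two forms are \emph{similar} if one is isometric to a rational multiple of the other. Consider the groups
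\begin{enumerate}
\item $\SU(\I_n,\sigma;\Z[\sqrt d])<\SL(n,\R)$, for $n\geq3$ odd;
\item $\SO(Q,\Z)<\SO(k+1,k)$, for $k\geq2$ and $Q$ a rational quadratic form of signature $(k+1,k)$, which is similar to $\I_{k+1,k}$ if $k\equiv0,3\ [4]$ and not similar to it if $k\equiv1,2\ [4]$;
\item $\bG_2(\Z)<\bG_2(\R)$;
\item $\SU(\I_m,\cj;\cO)<\Sp(2m,\R)$, for $m\geq2$;
\item $\SU(\I_m,\cj\otimes\sigma;\cO\otimes\Z[\sqrt d])<\SL(2m,\R)$, for $m\geq2$;
\item $\SU(\I_n,\sigma;\Z[\sqrt d])<\SL(n,\R)$, for $n\geq4$ even, provided that $n\equiv0\ [4]$ or that $d$ is not a sum of two squares.
\end{enumerate}
Each is the group of integer points of a connected $\Q$-group $\bG$ with $\bG(\R)=G$. Write $\bA^1$ for the $\Q$-group of norm $1$ elements of a quaternion algebra $A$.

\begin{propx}\label{forms}
In each of the cases \textup{(1)--(6)} there are an indefinite quaternion division algebra $A$ over $\Q$ and a $\Q$-morphism $\tau:\bA^1\to\bG$ which is principal on real points.
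\end{propx}

This provides a Fuchsian representation in the lattice. Bending it gives the main result.

\begin{thmx}[Audibert \cite{Aud1}]\label{main}
Let $\Lambda<G$ be commensurable with one of the groups \textup{(1)--(6)}. For some $g\geq2$, the thin Hitchin representations $\pi_1(S_g)\to\Lambda$ fall into infinitely many $\MCG(S_g)$-orbits of conjugacy classes.
\end{thmx}

\begin{corox}[Audibert \cite{Aud1}]\label{cor}
If $p$ is an odd prime, then each non-uniform lattice of $\SL(p,\R)$ contains the image of a thin Hitchin representation. The conclusion of Theorem \ref{main} holds for each non-uniform lattice of $\Sp(2m,\R)$, and of $\SO(k+1,k)$ with $k\equiv1,2\ [4]$, that is not commensurable with a conjugate of $\Sp(2m,\Z)$ or of $\SO(\I_{k+1,k},\Z)$.
\end{corox}

Theorem \ref{main} gathers the five main theorems of \cite{Aud1}, with one difference: case (6) is stated there with no condition on $d$. \emph{We do not prove that case when $n\equiv2\ [4]$ and $d$ is a sum of two squares.} The proof in \cite{Aud1} does not cover it either, because the representation that it bends does not exist.

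\begin{propx}\label{obstruction}
Let $n\equiv2\ [4]$ and let $d$ be a sum of two squares. No group commensurable with $\SU(\I_n,\sigma;\Z[\sqrt d])$ contains the image of a Fuchsian representation.
\end{propx}

The smallest example relevant here is $\SU(\I_6,\sigma;\Z[\sqrt2])$. We do not know whether these lattices contain Hitchin representations. Proposition \ref{obstruction} is not used in the proof of Theorem \ref{main}.

We keep the plan of \cite{Aud1}, which is to apply the bending of Johnson and Millson \cite{JM} to an arithmetic Fuchsian group. Each of its four steps becomes simpler.
\begin{itemize}
\item \emph{Finding the Fuchsian group.} One antilinear map and two determinants replace the computations with Galois cohomology, the Brauer group and Hasse invariants in \cite[\S\S2--3]{Aud1}.
\item \emph{Finding the bending element.} A single Galois automorphism shows that centralizers in $\Lambda$ have full rank. So any separating curve will do, and the special curve and the case-by-case matrices of \cite[\S5]{Aud1} are not needed. Centralizers of full rank are used in \cite[Lemma 5.1]{Aud2} for uniform lattices, where they come from cocompactness.
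\item \emph{Zariski-density.} Both \cite{Aud1} and \cite{Aud2} use the list of possible Zariski closures, due to Guichard and Sambarino \cite{Sam} or deduced from Dynkin's tables, and exclude its members in turn. We compute one Lie bracket, and then separate root vectors by their eigenvalues. This last device is classical; it goes back at least to Kuranishi \cite{Kur}.
\item \emph{Separating the orbits.} We borrow from \cite{Aud1}, which credits a talk of Burger as inspiration, the idea of bending by an element congruent to the identity. We apply it to one integer attached to the representation. This removes strong approximation, the trace sets of finite groups of Lie type, and permutation polynomials.
\end{itemize}

Thin Hitchin representations in non-uniform lattices of $\SL(3,\R)$ were found by Long, Reid and Thistlethwaite \cite{LRT,LR}. Long and Thistlethwaite \cite{LT} treated $\SL(2k+1,\Z)$; see also Zshornack \cite{Zsh}. For uniform lattices, the dynamical method of Kahn and Markovic \cite{KM} was extended in \cite{KLM} to many groups, but not to split ones. Luo and Yu \cite{LY} recently constructed surface subgroups in all uniform lattices of $\PSL(n,\R)$ for $n\geq4$. These are not Hitchin.

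\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s1} recalls standard facts. Propositions \ref{forms} and \ref{obstruction} are proved in Section \ref{s2}. Section \ref{s3} contains the density criterion, and Section \ref{s4} the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\section{Background on arithmetic groups and forms}\label{s1}

We use the following facts, for which we refer to \cite[Chapters 2 and 4]{PR}.
\begin{enumerate}
\item[(F1)] The rational points of a connected linear $\Q$-group are Zariski-dense. In particular, a morphism from such a group to a $\Q$-group is defined over $\Q$ if it sends rational points to rational points.
\item[(F2)] A $\Q$-morphism $\mathbf H\to\mathbf H'$ sends a finite index subgroup of $\mathbf H(\Z)$ into $\mathbf H'(\Z)$.
\item[(F3)] The quotient $\mathbf H(\R)/\mathbf H(\Z)$ is compact if $\mathbf H$ is a $\Q$-torus with no non-trivial character defined over $\Q$. For $\mathbf H=\bA^1$ it is compact exactly when $A$ is a division algebra.
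\end{enumerate}

All forms below are non-degenerate, and $\langle c_1,\dots,c_r\rangle$ denotes a diagonal form. The quaternion algebra $(a,b)_\Q$ is generated by anticommuting square roots of $a$ and $b$. It is split if and only if $\langle a,b,-ab\rangle$ is isotropic, and if and only if $b$ is a norm from $\Q(\sqrt a)$. Otherwise it is a division algebra.

Meyer's theorem \cite[IV.3.2]{Ser} says that an indefinite rational quadratic form in at least five variables is isotropic. It follows that an indefinite form in at least four variables represents $1$.

\begin{lemma}\label{meyer}
\begin{enumerate}
\item[(i)] Over a real quadratic field, two Hermitian forms with the same rank and the same determinant modulo norms are isometric.
\item[(ii)] Over an indefinite quaternion division algebra, every Hermitian form has an orthonormal basis.
\item[(iii)] A rational quadratic form of signature $(k+1,k)$, $k\geq1$, is similar to
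\[Q_{a,b}=\I_{k-1,k-1}\perp\langle a,b,-ab\rangle\]
for some $a,b>0$. If $(a,b)_\Q$ is split, then $Q_{a,b}\simeq\I_{k+1,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Phi$ is a Hermitian form as in (i) or (ii), then $x\mapsto\Phi(x,x)$ is an indefinite rational quadratic form. We can therefore split off $\langle1\rangle$ as long as the dimension over $\Q$ is at least four. We end with $\langle1,\dots,1,\det\Phi\rangle$ in (i) and with $\langle1,\dots,1\rangle$ in (ii).

In (iii), Meyer's theorem splits off $k-1$ hyperbolic planes. A positive multiple of the remaining ternary form has determinant $-1$ modulo squares, so it is $\langle a,b,-ab\rangle$ with $a,b>0$. If this form is isotropic, it is $\langle1,-1,1\rangle$.
\end{proof}

\section{$\R/\Q$-forms containing a principal subgroup}\label{s2}

\subsection{An antilinear map}

Let $A=(a,b)_\Q$ be an indefinite division algebra. We may take $a>0$. Let $K=\Q(\sqrt a)\subset\R$, with non-trivial automorphism $x\mapsto\bar x$. We realize $A$ as
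\[A=\left\{\begin{pmatrix}x&b\bar y\\ y&\bar x\end{pmatrix}\ \middle|\ x,y\in K\right\}\subset\M_2(\R),\]
so that $\bA^1(\R)=\SL(2,\R)$, and we put $A^1=\bA^1(\Q)$. These matrices commute with the antilinear map given by $X\mapsto Y$, $Y\mapsto bX$.

Put $N=n-1$ and $k=\lfloor N/2\rfloor$. Let $V$ be the $K$-vector space with basis $v_i=X^{N-i}Y^i$, $0\leq i\leq N$. Up to the factor $b^{-k}$, the map above induces on $V$ the antilinear map
\[\theta(cv_i)=\bar c\,b^{\,i-k}v_{N-i}\qquad(c\in K).\]
Hence $\tau_n(A^1)$ commutes with $\theta$. It also preserves the usual $\SL_2$-invariant bilinear form
\[J(v_i,v_j)=(-1)^i\,i!\,j!\ \text{ if }i+j=N,\qquad J(v_i,v_j)=0\ \text{ otherwise},\]
which is symmetric for odd $n$ and alternating for even $n$. On the basis one checks that
\begin{equation}\label{theta}
\theta^2=b^{N-2k},\qquad J(\theta u,\theta v)=(-b)^{N-2k}\,\overline{J(u,v)}.
\end{equation}

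\subsection{Proof of Proposition \ref{forms} in odd dimension}

Here $N=2k$ and $\theta^2=1$. The fixed set $W$ of $\theta$ consists of the vectors
\[w=xv_k+\sum_{i<k}\bigl(z_iv_i+\theta(z_iv_i)\bigr),\qquad x\in\Q,\ z_i\in K,\]
and $W\otimes_\Q K=V$. The group $\tau_n(A^1)$ preserves $W$ and the rational quadratic form
\[q(w)=(-1)^kJ(w,w)=(k!\,x)^2+\sum_{i<k}c_i\,z_i\bar z_i,\qquad c_i=2(-b)^{i-k}\,i!\,(2k-i)!.\]
So $\tau_n$ defines a principal $\Q$-morphism $\bA^1\to\SO(q)$.

\begin{lemma}\label{odd}
The form $q$ is similar to $Q_{a,\beta}$, where $\beta=b$ if $k\equiv1,2\ [4]$ and $\beta=1$ if $k\equiv0,3\ [4]$.
\end{lemma}

\begin{proof}
We compute modulo squares. Since $(2l-1)!\,(2l)!\equiv2l$, we have $\prod_{i=0}^{2k}i!\equiv2^kk!$. Therefore
\[\prod_{i<k}c_i\equiv(-b)^{k(k+1)/2}\equiv(-1)^{\lceil k/2\rceil}\beta.\]
By Lemma \ref{meyer}(i), we may replace $(c_0,\dots,c_{k-1})$ by any sequence with this product. Take $(1,-1,\dots,1,-1,-\beta)$ for odd $k$ and $(1,-1,\dots,1,-1,-1,\beta)$ for even $k$. Over $\Q$ the form $c\,z\bar z$ is $\langle c,-ac\rangle$, so each pair $(1,-1)$ gives two hyperbolic planes. For odd $k$ we get $q\simeq\I_{k-1,k-1}\perp\langle1,-\beta,a\beta\rangle$, hence $aq\simeq Q_{a,\beta}$. For even $k$ we get $q\simeq\I_{k-2,k-2}\perp\langle1,-1,a,\beta,-a\beta\rangle\simeq Q_{a,\beta}$.
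\end{proof}

\emph{Case \textup{(1)}.} Take any $A$, and extend $q$ to a $\sigma$-Hermitian form on $W\otimes_\Q L$. Its special unitary group contains $\SO(q)$. Since $n$ is odd, a rational multiple of this form has square determinant. By Lemma \ref{meyer}(i), that multiple is isometric to $\I_n$.

\emph{Case \textup{(2)}.} If $k\equiv0,3\ [4]$, take any $A$. Then $q$ is similar to $Q_{a,1}\simeq\I_{k+1,k}$. If $k\equiv1,2\ [4]$, Lemma \ref{meyer}(iii) shows that $Q$ is similar to some $Q_{a,b}$ for which $(a,b)_\Q$ is an indefinite division algebra. We take this algebra for $A$. In both cases $\SO(q)\simeq\SO(Q)$ over $\Q$.

\emph{Case \textup{(3)}.} Take any $A$. The split $\Q$-group $\bG_2$ contains a principal $\SL_2$, so we may realize it as a $\Q$-subgroup of $\SL_7$ containing $\tau_7(\SL_2)$. The map $\theta$ is conjugation of the coordinates followed by a scalar multiple of an element of $\tau_7(\SL(2,\mathbb C))$. So $\theta$ normalizes this group, which is therefore also defined over $\Q$ for the rational structure $W$. We obtain a $\Q$-form of $\bG_2$ that contains $\tau_7(A^1)$ and is split over $\R$. Every $\Q$-form of $\bG_2$ is the automorphism group of an octonion algebra, and it is split exactly when the norm form is isotropic \cite[Chapters 1 and 2]{SV}. Here the norm form is indefinite in eight variables. By Meyer's theorem our form is $\bG_2$ itself. \qed

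\subsection{Proof of Proposition \ref{forms} in even dimension}\label{even}

Here $n=2m$ and $\theta^2=b$. Thus $K\oplus K\theta\subset\End_\Q(V)$ is a copy of $A$, with conjugation $\overline{c+c'\theta}=\bar c-c'\theta$. This makes $V$ an $A$-vector space of dimension $m$, and $\tau_n(A^1)$ lies in
\[E=\End_A(V)\simeq\M_m(A).\]
As $E$ is central simple of dimension $n^2$, we have $E\otimes_\Q K=\End_K(V)$. So the morphism $A^1\to E^\times$ becomes $\tau_n$ in $E\otimes\R\simeq\M_n(\R)$. It preserves the two non-degenerate forms
\[s(u,v)=J(u,\theta v)\in K,\qquad \Phi(u,v)=s(u,v)-J(u,v)\theta\in A.\]
By \eqref{theta}, we have
\[\overline{s(u,v)}=-J(\theta u,v)=s(v,u),\qquad s(\theta u,v)=-b\,\overline{J(u,v)}.\]
Hence $\Phi(v,u)=\overline{\Phi(u,v)}$ and $\Phi(\theta u,v)=\theta\,\Phi(u,v)$. Both forms are $K$-linear in $u$. So $s$ is Hermitian over $K$ and $\Phi$ is Hermitian over $A$.

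\emph{Cases \textup{(4)} and \textup{(5)}.} Take the algebra $A$ that defines the lattice. By Lemma \ref{meyer}(ii), $\Phi$ has an orthonormal basis. In this basis
\[\tau_n(A^1)\subset\SU(\I_m,\cj;A)\subset\SU(\I_m,\cj\otimes\sigma;A\otimes L).\]

\emph{Case \textup{(6)}.} Take $a=d$, so that $K=L$. The basis $(v_i)$ is orthogonal for $s$, with $s(v_i,v_i)=(-1)^ib^{\,i-k}\,i!\,(N-i)!$. Pairing $i$ with $N-i$ gives
\begin{equation}\label{det}
\det s\equiv(-b)^m\quad\text{modulo rational squares}.
\end{equation}
If $m$ is even, let $b$ be a prime inert in $L$. If $m$ is odd, let $b=-1$; by hypothesis $d$ is then not a norm from $\Q(\sqrt{-1})$. In both cases $(d,b)_\Q$ is a division algebra and $\det s$ is a square. By Lemma \ref{meyer}(i), $s\simeq\I_n$. \qed

\subsection{Proof of Proposition \ref{obstruction}}

In \cite[\S2.5]{Aud1}, the unitary group obtained when $L$ splits $A$ is identified with $\SU(\I_n,\sigma;L)$. This overlooks the determinant \eqref{det}. We show that no other choice of Fuchsian group avoids it.

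Suppose that the proposition fails. After passing to a finite cover, the image $\Pi$ of a Fuchsian representation lies in $\SU(\I_n,\sigma;\Z[\sqrt d])$. Its Zariski closure in the unitary group is defined over $\Q$, and is isomorphic to $\SL_2$ over $\R$ because $n=2m$ is even. So it is $\bA^1$ for an indefinite quaternion algebra $A$. Since $\Pi$ is cocompact in $\bA^1(\R)$, (F3) shows that $A$ is a division algebra.

By Burnside's theorem, $\tau_n(A^1)$ spans $E$ over $\Q$. The inclusion $A^1\subset\GL(n,L)$ is conjugate to $\tau_n$ over $\R$, so its $\Q$-span is also isomorphic to $\M_m(A)$. Comparing dimensions gives $\M_m(A)\otimes L\simeq\M_n(L)$. Thus $L$ splits $A$, and $A\simeq(d,b)_\Q$ for some $b$.

Now apply \S\ref{even} with $K=L$. The representations $V$ and $L^n$ of $A^1$ are isomorphic over $\R$, hence over $L$. By Schur's lemma, the invariant Hermitian forms $s$ and $\I_n$ are similar. Their rank is even, so their determinants agree modulo norms. As $m$ is odd, \eqref{det} shows that $-b$ is a norm from $L$. Hence $A\simeq(d,-1)_\Q$. This algebra is split because $d$ is a sum of two squares, a contradiction. \qed

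\section{Bending and Zariski-density}\label{s3}

Let $\tau:\SL(2,\R)\to G$ be principal, and let $(e,h,f)$ be the image of the standard basis of $\mathfrak{sl}_2$ in the Lie algebra $\mathfrak g$ of $G$. We recall the standard description of such a triple \cite[\S5]{Kos}. The centralizer $\bT$ of $h$ is a maximal torus, split over $\R$, with Lie algebra $\mathfrak t$ of dimension $r\geq2$. There are simple roots $\alpha_1,\dots,\alpha_r$ such that
\[\alpha_i(h)=2,\qquad e=e_1+\dots+e_r,\qquad f=f_1+\dots+f_r,\]
where $e_i$ and $f_i$ are non-zero root vectors for $\alpha_i$ and $-\alpha_i$. As for any simple root vectors, the $e_i$ and $f_i$ generate $\mathfrak g$, we have $[e_i,f_j]=0$ for $i\neq j$, and the $h_i=[e_i,f_i]$ form a basis of $\mathfrak t$. We use the same letter for a root and its differential.

Let $\Gamma<\SL(2,\R)$ be a torsion-free cocompact lattice, so that $\Gamma\simeq\pi_1(S_g)$ for some $g\geq2$. A separating simple closed geodesic gives a decomposition
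\[\Gamma=\Gamma_1*_{\langle\gamma\rangle}\Gamma_2\]
with $\Gamma_1$ and $\Gamma_2$ free and non-abelian. After a change of basis of $\R^2$, we have $\gamma=\Diag(\lambda,\lambda^{-1})$ with $|\lambda|>1$. The eigenvalues $\lambda^{n-1-2i}$ of $\tau(\gamma)$ are distinct and its eigenlines are those of $h$, so its centralizer is $\bT$.

For $B\in\exp\mathfrak t$, the \emph{bending} $\rho_B:\Gamma\to G$ is the representation equal to $\tau$ on $\Gamma_1$ and to $B\tau B^{-1}$ on $\Gamma_2$. It is Hitchin because $\exp\mathfrak t$ is path-connected. We call $B$ \emph{generic} if the positive numbers $t_i=\alpha_i(B)$ are pairwise distinct.

\begin{lemma}\label{dense}
If $B$ is generic, then $\rho_{B^\ell}(\Gamma)$ is Zariski-dense in $G$ for all large $\ell$.
\end{lemma}

\begin{proof}
Let $\mathfrak z$ be the Lie algebra of the Zariski closure. Both $\Gamma_1$ and $\Gamma_2$ are Zariski-dense in $\SL_2$. So $\mathfrak z$ contains $e$, $f$ and $\Ad(B^\ell)e=\sum t_i^\ell e_i$. It therefore contains
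\[x_\ell=[\Ad(B^\ell)e,f]=\sum_i t_i^\ell\,h_i.\]
For $j\neq j'$, the coefficients of the sum
\[(\alpha_j-\alpha_{j'})(x_\ell)=\sum_i(\alpha_j-\alpha_{j'})(h_i)\,t_i^\ell\]
are not all zero, since the $h_i$ span $\mathfrak t$. The $t_i$ are distinct and positive, so for large $\ell$ one term dominates and the sum is non-zero. Then $e_1,\dots,e_r$ are eigenvectors of $\ad x_\ell$ with distinct eigenvalues. The space $\mathfrak z$ is invariant under $\ad x_\ell$ and contains their sum, so it contains each $e_j$. In the same way it contains each $f_j$. Thus $\mathfrak z=\mathfrak g$, and $G$ is connected in the Zariski topology.
\end{proof}

\section{Construction of thin Hitchin representations}\label{s4}

Let $\Lambda$ be as in Theorem \ref{main}. We are free to replace it by a finite index subgroup. By (F2) we may thus assume that $\Lambda<\bG(\Q)$ and that $\Ad(\Lambda)$ consists of integer matrices in some basis of $\mathfrak g$. Let $\tau:\bA^1\to\bG$ be given by Proposition \ref{forms}. By (F2) and Selberg's lemma, $\bA^1(\Z)$ has a torsion-free subgroup $\Gamma$ of finite index with $\tau(\Gamma)<\Lambda$. By (F3), $\Gamma$ is cocompact in $\bA^1(\R)\simeq\SL(2,\R)$. We choose any separating simple closed geodesic and use the notation of Section \ref{s3}.

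\subsection{The centralizer of the curve}

\begin{lemma}\label{centralizer}
The group $\Lambda\cap\exp\mathfrak t$ contains a generic element.
\end{lemma}

\begin{proof}
The torus $\bT$ is defined over $\Q$, being the centralizer of $\tau(\gamma)\in\bG(\Q)$. We claim that it has no non-trivial character defined over $\Q$.

Since $\lambda+\lambda^{-1}\in\Z$ and $|\lambda|>1$, the number $\lambda$ is a quadratic irrational with conjugate $\lambda^{-1}$. Choose $\varphi\in\Gal(\overline\Q/\Q)$ with $\varphi(\lambda)=\lambda^{-1}$ and, in cases (1), (5) and (6), with $\varphi|_L=\sigma$. This is possible because a group is never the union of two proper subgroups. Let $\Tr$ denote the trace on $\R^n$. For every $M\in\bG(\Q)$,
\[\varphi(\Tr M)=\Tr M^{-1}.\]
Indeed, in cases (2)--(4) we have $\Tr M^{-1}=\Tr M\in\Q$. In the other cases $\Tr M\in L$, and $M^{-1}$ is the conjugate transpose of $M$.

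By (F1), the Galois conjugate ${}^\varphi\!\Tr$ of the regular function $\Tr$ on $\bG$ is therefore $M\mapsto\Tr M^{-1}$. Let $\chi_0,\dots,\chi_{n-1}$ be the weights of $\bT$ on $\R^n$, with $\chi_i(\tau(\gamma))=\lambda^{n-1-2i}$. Restricting to $\bT$ gives $\sum{}^\varphi\chi_i=\sum\chi_i^{-1}$. Characters are linearly independent, so each ${}^\varphi\chi_i$ equals some $\chi_j^{-1}$. Evaluating at the rational point $\tau(\gamma)$ shows that $j=i$. The $\chi_i$ generate the character group of $\bT$, so $\varphi$ acts on this torsion-free group by inversion. The claim follows.

By (F3), $\log(\Lambda\cap\exp\mathfrak t)$ is a lattice in $\mathfrak t$. It is not contained in the union of the finitely many hyperplanes $\alpha_i=\alpha_j$, $i\neq j$.
\end{proof}

\subsection{An arithmetic invariant}

For $M\in G$, let $P_M(x)$ be the quotient in the Euclidean division of $\det(x-\Ad M)$ by $(x-1)^r$. Let $\Delta(M)$ be the discriminant of $P_M$. It is a polynomial with integer coefficients in the entries of $\Ad M$. For a representation $\rho:\Gamma\to\Lambda$, put
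\[\delta(\rho)=\gcd\{\Delta(\rho(\eta))\mid\eta\in\Gamma\}\in\Z_{\geq0}.\]
This integer depends only on the set of characteristic polynomials of $\Ad\rho(\Gamma)$. It is thus unchanged by conjugation and by the mapping class group.

\begin{lemma}\label{disc}
The function $\Delta$ vanishes on $\tau(\Gamma)$. If $\rho:\Gamma\to\Lambda$ has Zariski-dense image, then $\delta(\rho)\neq0$.
\end{lemma}

\begin{proof}
For $M\in\bT(\R)$ we have $P_M(x)=\prod_\alpha(x-\alpha(M))$, the product being over all roots. Every element of $\Gamma$ is conjugate in $\SL(2,\R)$ to some $\Diag(\mu,\mu^{-1})$. On the image of this matrix, $\alpha_1$ and $\alpha_2$ both take the value $\mu^2$. This proves the first assertion. The roots are distinct characters, so $\Delta$ is not identically zero on $\bT(\R)$. Hence it cannot vanish on a Zariski-dense subset of $G$.
\end{proof}

\subsection{Proofs of the main results}

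\begin{proof}[Proof of Theorem \ref{main}]
Take a generic $B\in\Lambda\cap\exp\mathfrak t$ by Lemma \ref{centralizer}, and put $\rho_\ell=\rho_{B^\ell}$. These are Hitchin representations of $\Gamma\simeq\pi_1(S_g)$ with values in $\Lambda$. By Lemma \ref{dense} they are Zariski-dense for $\ell\geq\ell_0$, say. They are faithful, so their images have infinite abelianization. Lattices of $G$ have property (T), hence finite abelianization \cite[Chapter 13]{Mor}. So $\rho_\ell$ is thin for $\ell\geq\ell_0$.

Let $c$ be any positive integer. Choose $\ell\geq\ell_0$ divisible by the order of $\Ad B$ modulo $c$. Then $\Ad\rho_\ell$ and $\Ad\tau$ agree modulo $c$ on $\Gamma_1\cup\Gamma_2$, hence on $\Gamma$. By Lemma \ref{disc}, $\delta(\rho_\ell)$ is a non-zero multiple of $c$. So $\delta$ is unbounded on the representations $\rho_\ell$, $\ell\geq\ell_0$, and they lie in infinitely many $\MCG(S_g)$-orbits.
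\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We argue as in \cite{Aud1}. By Margulis' arithmeticity theorem, a non-uniform lattice of $G$ is commensurable with the integer points of an isotropic $\Q$-form of $G$. These forms are listed in \cite[\S18.5]{Mor}. For $\SO(k+1,k)$ they are the groups $\SO(Q)$, and case (2) applies. For $\Sp(2m,\R)$ the non-split ones are unitary groups of Hermitian forms over indefinite quaternion division algebras. They fall under case (4) by Lemma \ref{meyer}(ii). For $\SL(p,\R)$ they are the split form and the special unitary groups of Hermitian forms of rank $p$ over real quadratic fields. Such a form is similar to $\I_p$ by Lemma \ref{meyer}(i), so case (1) applies. Finally, $\SL(p,\Z)$ contains the image of a thin Hitchin representation by \cite{LT}. So does any commensurable group, by passing to a finite cover of the surface.
\end{proof}

\begin{thebibliography}{99}

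\bibitem{Aud1} J. Audibert, \emph{Zariski-dense surface groups in non-uniform lattices of split real Lie groups}, arXiv:2206.01123.

\bibitem{Aud2} J. Audibert, \emph{Zariski-dense Hitchin representations in uniform lattices}, Math. Ann. \textbf{392} (2025), 2933--2967; arXiv:2302.09837.

\bibitem{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006), 1--211.

\bibitem{JM} D. Johnson and J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987, 48--106.

\bibitem{KLM} J. Kahn, F. Labourie and S. Mozes, \emph{Surface groups in uniform lattices of some semi-simple groups}, Acta Math. \textbf{232} (2024), 79--220.

\bibitem{KM} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. \textbf{175} (2012), 1127--1190.

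\bibitem{Kos} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem{Kur} M. Kuranishi, \emph{On everywhere dense imbedding of free groups in Lie groups}, Nagoya Math. J. \textbf{2} (1951), 63--71.

\bibitem{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem{LR} D. Long and A. Reid, \emph{Constructing thin groups}, in Thin groups and superstrong approximation, MSRI Publ. 61, Cambridge Univ. Press, 2014.

\bibitem{LRT} D. Long, A. Reid and M. Thistlethwaite, \emph{Zariski dense surface subgroups in $\SL(3,\Z)$}, Geom. Topol. \textbf{15} (2011), 1--9.

\bibitem{LT} D. Long and M. Thistlethwaite, \emph{Zariski dense surface groups in $\SL(2k+1,\Z)$}, Geom. Topol. \textbf{28} (2024), 1153--1166.

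\bibitem{LY} Q. Luo and C. Yu, \emph{Genus two surface subgroups in uniform lattices of $\PSL_n(\R)$}, arXiv:2612.11594.

\bibitem{Mor} D. W. Morris, \emph{Introduction to arithmetic groups}, Deductive Press, 2015.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Sam} A. Sambarino, \emph{Infinitesimal Zariski closures of positive representations}, arXiv:2012.10276.

\bibitem{Ser} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem{SV} T. Springer and F. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\bibitem{Zsh} M. Zshornack, \emph{Integral Zariski dense surface groups in $\SL(n,\R)$}, arXiv:2211.08616.

\end{thebibliography}

\end{document}
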